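\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sediment diffusion with a maximal erosion rate]{Existence and Selection
of Weak Solutions for Sediment Diffusion with a Maximal Erosion Rate}
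\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stratigraphic model in which sediment diffuses downhill while the
surface $u$ cannot be lowered faster than a given rate $E$. The flux carries an
unknown limiter $\lambda$ in the Heaviside graph of $u_t+E$. Existence and
uniqueness for this evolution problem were left open by Eymard and Gallou\"et
and by Antontsev, Gagneux, Luce, and Vallet. We prove that an implicit time
discretization produces a global weak solution for every initial surface in
$H^1$ in two settings: in all dimensions for spatially uniform rates obeying a
one-sided bound in time, and in one dimension for rates that vary in space and
time. For an arbitrary continuous rate and $C^1$ initial data, we obtain weak
solutions in all dimensions by convex integration. Outside a trivial case there
are infinitely many, so uniqueness fails. Finally, for constant or
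nondecreasing uniform rates and initial surfaces with Sobolev slope, we show
that exactly one solution has a limiter that is nondecreasing in time, and that
the discretization converges to it.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion models describe how sedimentary basins fill over geological time. In
their simplest form, the sediment flux is proportional to the slope of the
surface. However, rock must be weathered before it can move, and this bounds the
rate of erosion~\cite{AH}. The model developed at the Institut Fran\c{c}ais du
P\'etrole enforces the bound by reducing the flux wherever the bound is
attained; see~\cite{EGGMT,GV}. The diffusion coefficient then depends
discontinuously on the time derivative of the unknown.

Our subject is the existence and uniqueness of solutions to this model, which we
state as follows.

\begin{problem}[Erosion-Limited Diffusion]\label{prob}
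Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, let
$\Gamma\subset\partial\Omega$ be closed and possibly empty, and let
$Q:=(0,T)\times\Omega$. Let $A=A(x)$ be a bounded, measurable, symmetric,
uniformly elliptic matrix field. Given $u_0\in H^1(\Omega)$ and
$E,f\in L^\infty(Q)$ with
\[
E\ge0\qquad\text{and}\qquad G:=E+f\ge0,
\]
find $(u,\lambda)$ such that
\begin{equation}\label{eq:model}
\begin{cases}
u_t-\dv(\lambda A\nabla u)=f&\text{in }Q,\\
u_t+E\ge0,\quad 0\le\lambda\le1,\quad(1-\lambda)(u_t+E)=0&\text{in }Q,\\
u=u_0\text{ on }\Gamma,\qquad
\lambda A\nabla u\cdot n=0\text{ on }\partial\Omega\setminus\Gamma,\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
\end{problem}

Here $u$ is the height of the surface, $E$ is the maximal erosion rate, $f$ is a
source, and $\lambda$ is the flux limiter. Where the surface erodes more slowly
than the maximal rate, $u$ solves a linear parabolic equation. Elsewhere
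$u_t=-E$, and the first line of~\eqref{eq:model} is a stationary transport
equation for $\lambda$ along the lines of steepest descent.

Earlier work on Problem~\ref{prob} follows two directions. Eymard and
Gallou\"et~\cite{EG1,EG2} treat the slope as a given vector field and solve the
stationary problem for $\lambda$. Under regularity conditions on the field, they
prove existence and uniqueness, and they identify the limiter as the maximal
element of a convex set. Antontsev, Gagneux, Luce, and
Vallet~\cite{GV,AGV,V,AGLV1,AGLV2} write the model as the inclusion
$0\in u_t-\dv(H(u_t+E)\nabla u)$, with $H$ the Heaviside graph. They study its
time discretization and particular one-dimensional solutions. Existence is known
for pseudoparabolic versions, which contain an additional third-order
term~\cite{AGLV3,AGMV}. An associated free boundary problem is solved locally in
time in~\cite{SV}.

These works leave the evolution problem open. We know of no earlier global
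existence theorem for general initial surfaces, even when $d=1$ and $E$ is a
positive constant. The obstacle is that the natural estimates give only weak
convergence of $\lambda$, $\nabla u$, and $u_t$, whereas~\eqref{eq:model}
contains the products $\lambda\nabla u$ and $\lambda u_t$.

We use two notions of solution. Let $V$ be the space of functions in
$H^1(\Omega)$ whose trace vanishes on $\Gamma$.

\begin{definition}[Weak Solution]\label{def:weak}
A pair $(u,\lambda)$ with
$u\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))$ and
$\lambda\in L^\infty(Q)$ is a \emph{weak solution} of Problem~\ref{prob} if:
\begin{enumerate}
\item $u(0)=u_0$, and $u(t)-u_0\in V$ for a.e.~$t$;
\item for a.e.~$t$ and all $\varphi\in V$,
\[
\int_\Omega\bigl(u_t\varphi+\lambda A\nabla u\cdot\nabla\varphi\bigr)\,dx
=\int_\Omega f\varphi\,dx;
\]
\item $u_t+E\ge0$ and $0\le\lambda\le1$ a.e.~in $Q$;
\item $(1-\lambda)(u_t+E)=0$ a.e.~in $Q$.
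\end{enumerate}
\end{definition}

\begin{definition}[Monotone Solution]
A weak solution is \emph{monotone} if $\lambda$ is nondecreasing in time.
\end{definition}

\begin{remark}
The function
\begin{equation}\label{eq:v}
v(t,x):=u(t,x)-u_0(x)+\int_0^tE(s,x)\,ds
\end{equation}
is nonnegative and nondecreasing in $t$. It is the thickness of the layer lying
above the lowest surface that the constraint allows. For a monotone solution,
$\lambda=1$ wherever this layer is present; see Section~\ref{sec:unique}.
\end{remark}

We prove three theorems, under assumptions listed in
Section~\ref{sec:assume}. The first shows that the implicit scheme solves the
problem for all initial data of finite energy. The second gives existence for
arbitrary continuous rates and answers the uniqueness question in the negative.
The third restores uniqueness among monotone solutions.

\begin{theorem}[Existence by Time Discretization]\label{thm:exist}
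Let the erosion rate be regular in space (Assumption~\ref{as:reg}). Suppose
either that it is spatially uniform with a one-sided bound in time
(Assumption~\ref{as:unif}), or that the domain is an interval with no-flux
boundary conditions (Assumption~\ref{as:1d}). Then Problem~\ref{prob} has a weak
solution $(u,\lambda)$.

More precisely, along a subsequence, the discrete solutions $(u^h,\lambda^h)$ of
Proposition~\ref{prop:discrete} satisfy
\[
u^h\to u\ \text{ in }L^\infty(0,T;L^2(\Omega)),\qquad
\nabla u^h\to\nabla u\ \text{ in }L^q(Q)\ \text{ for }1\le q<2,
\]
and $\lambda^hA\nabla u^h\rightharpoonup\lambda A\nabla u$ in $L^2(Q)$. Under
Assumption~\ref{as:unif}, with $\omega$ as given there, $e^{2\omega(t)}\lambda$
is nondecreasing in time.
\end{theorem}

\begin{theorem}[Existence and Non-Uniqueness for General Rates]\label{thm:wild}
Let the data be continuous (Assumption~\ref{as:cont}). Then Problem~\ref{prob}
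has a weak solution with $u$ Lipschitz. If $E\nabla u_0$ does not vanish
identically, then for every $\eta>0$ there are infinitely many Lipschitz
functions $u$ with $\|u-u_0\|_{L^\infty(Q)}<\eta$ for which some $(u,\lambda)$
is a weak solution.
\end{theorem}

\begin{theorem}[Comparison for Monotone Solutions]\label{thm:unique}
For $i=1,2$, let $(u_i,\lambda_i)$ be monotone solutions with the same $A$ and
$u_0$ and with data $(E_i,f_i)$. Suppose that both sets of data satisfy the
Sobolev slope condition (Assumption~\ref{as:sob}). Define $v_i$
by~\eqref{eq:v} and put $G_i:=E_i+f_i$. Then
\begin{equation}\label{eq:comparison}
\int_\Omega(v_1-v_2)^+(t)\,dx\le\int_0^t\!\!\int_\Omega(G_1-G_2)^+\,dxds
\qquad\text{for all }t\in[0,T].
\end{equation}
If the data coincide, then $u_1=u_2$ and
$\lambda_1\nabla u_1=\lambda_2\nabla u_2$ a.e.
\end{theorem}

Taking $\omega=0$ in Theorem~\ref{thm:exist} and applying
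Theorem~\ref{thm:unique} to the limits of subsequences, we obtain the following.

\begin{corollary}[Selection]\label{cor}
Let Assumption~\ref{as:sob} hold, and let $E+f$ be nondecreasing in time. Then
Problem~\ref{prob} has a monotone solution, and its height $u$ and flux
$\lambda A\nabla u$ are unique. The convergences in Theorem~\ref{thm:exist} hold
for the whole sequence of discrete solutions constructed with $\omega=0$.
\end{corollary}

For instance, take $A=I$, $f=0$, $\Gamma=\emptyset$, and a constant rate $E>0$.
Every $u_0\in H^1(\Omega)$ then has a monotone solution. If
$u_0\in C^2(\bar\Omega)$ is not constant, there are infinitely many weak
solutions, and exactly one of the surfaces comes from a monotone solution.

Two estimates drive the existence proof. First, although the equation
degenerates, $-\dv(A\nabla u)$ is bounded above on the set $\{v>0\}$. Together
with the truncation method of Boccardo and Murat~\cite{BM}, this makes the
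gradients converge strongly. Second, for a uniform rate, the slope does not
change where the constraint is active. A multiple of the limiter from one time
step is therefore a subsolution for the next. This gives a pointwise lower bound
on the time derivative of $\lambda$, reminiscent of the estimates for
homogeneous evolutions in~\cite{BC}, and the bound identifies the product
$\lambda u_t$. In one dimension we use instead a convex entropy of the flux, in
the spirit of~\cite{Tartar}.

The other tools are classical. Each time step is solved by the penalization used
for the dam problem~\cite{BKS}. Theorem~\ref{thm:wild} uses the Baire category
form of convex integration~\cite{Kirchheim,DLS}, which was applied to
forward-backward diffusion in~\cite{Zhang,KY,Yan}. The part specific to this
model is the description of the relaxed states in Lemma~\ref{lem:states}.
Theorem~\ref{thm:unique} is related to $L^1$ comparison for Hele-Shaw flows with
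drift~\cite{Igbida}. Our proof combines Kato's inequality for
measures~\cite{BP} with the commutator lemma of~\cite{DL}, and it needs no
condition on the drift at the boundary.

Some questions are not answered here. When $d\ge2$ and $E$ depends on $x$,
Proposition~\ref{prop:limit} shows that the limits of the scheme satisfy
conditions (1)--(3) of Definition~\ref{def:weak}, but we do not know whether
they satisfy (4). In that case our only weak solutions are the oscillatory ones
of Theorem~\ref{thm:wild}. We also have no selection criterion when $E+f$
decreases, and we do not treat the unilateral outflow condition of~\cite{AGLV1}.

Section~\ref{sec:prelim} contains the assumptions, examples, and a lemma on
vector fields whose divergence is a measure. Theorems~\ref{thm:exist},
\ref{thm:wild}, and~\ref{thm:unique} are proved in Sections~\ref{sec:exist},
\ref{sec:wild}, and~\ref{sec:unique}. These three sections are independent of
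one another.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $s^\pm:=\max(\pm s,0)$, and $\mu^\pm$ for the positive and negative
parts of a measure $\mu$. For $\delta>0$, we set
\[
H_\delta(s):=\min(s^+/\delta,1).
\]
We often use the fact that the gradient of a Sobolev function vanishes a.e.~on
each of its level sets. Constants $C$ depend only on the data. Integrals with no
indicated domain or measure are Lebesgue integrals over $\Omega$.

\subsection{Assumptions}\label{sec:assume}

The hypotheses in Problem~\ref{prob} are always in force.
Theorem~\ref{thm:exist} uses the first assumption below and one of the next two.

\begin{assumption}[Spatial Regularity of the Rate]\label{as:reg}
We have $E\in L^\infty(0,T;W^{1,\infty}(\Omega))$, and the distribution
$\dv(A\nabla E)$ belongs to $L^\infty(Q)$.
\end{assumption}

\renewcommand{\theassumption}{\arabic{assumption}A}
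\begin{assumption}[Spatially Uniform Rate]\label{as:unif}
The rate $E$ depends only on $t$. There is a nondecreasing function
$\omega\colon[0,T]\to\R$ such that $t\mapsto e^{\omega(t)}G(t,x)$ is
nondecreasing for a.e.~$x$.
\end{assumption}

\addtocounter{assumption}{-1}
\renewcommand{\theassumption}{\arabic{assumption}B}
\begin{assumption}[One Space Dimension]\label{as:1d}
We have $d=1$ and $\Gamma=\emptyset$.
\end{assumption}
\renewcommand{\theassumption}{\arabic{assumption}}

Assumption~\ref{as:unif} implies Assumption~\ref{as:reg}. The last two
assumptions serve Theorems~\ref{thm:wild} and~\ref{thm:unique}, respectively.

\begin{assumption}[Continuous Data]\label{as:cont}
We have $A=I$, $f=0$, $E\in C(\bar Q)$, and $u_0\in C^1(\bar\Omega)$.
\end{assumption}

\begin{assumption}[Sobolev Slope]\label{as:sob}
We have $\Gamma=\emptyset$, the rate $E$ depends only on $t$, and
$A\nabla u_0\in W^{1,1}(\Omega;\R^d)$.
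\end{assumption}

\subsection{Examples of Admissible Data}

\begin{example}
Let $E=E(t)$. Assumption~\ref{as:unif} holds in each of the following cases.
\begin{itemize}
\item $E$ is constant and $f$ does not depend on time. Take $\omega=0$.
\item $f=0$, $E$ has bounded variation, and $\inf E>0$. Take for $\omega(t)$ the
negative variation of $\log E$ on $[0,t]$.
\item $G$ is Lipschitz in time, uniformly in $x$, and $\inf G>0$. Take
$\omega(t)=Ct$.
\end{itemize}
\end{example}

\begin{example}
For $A=I$, Assumption~\ref{as:reg} holds for every nonnegative
$E\in L^\infty(0,T;W^{2,\infty}(\Omega))$. In particular, the one-dimensional
result requires no regularity in time, and it allows $E$ to vanish.
\end{example}

\subsection{Divergence-Measure Fields}

This subsection is used only in Section~\ref{sec:unique}. A function in
$H^1(\R^d)$ has Lebesgue points outside a set of zero
$H^1$-capacity~\cite[Chapter~3]{Ziemer}. We identify it with its precise
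representative. Let $\mathcal D$ be the class of compactly supported fields
$\Phi\in L^2(\R^d;\R^d)$ whose divergence is a finite measure. This measure has
total mass zero.

\begin{lemma}\label{lem:div}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\Phi\in\mathcal D$, then $\dv\Phi$ does not charge sets of zero
capacity, and
\[
\int_{\R^d}\psi\,d(\dv\Phi)=-\int_{\R^d}\Phi\cdot\nabla\psi\,dx
\qquad\text{for all }\psi\in H^1(\R^d)\cap L^\infty(\R^d).
\]
\item[(ii)] Let $\Phi\in\mathcal D$ and $0\le w\in H^1(\R^d)$. If $\Phi=0$
a.e.~on $\{w>0\}$, then the restriction of $\dv\Phi$ to $\{w>0\}$ is zero.
\item[(iii)] Let $g\in W^{1,1}(\R^d;\R^d)$, and let $m\in L^\infty(\R^d)$ have
compact support. If $mg\in\mathcal D$, then $m^+g\in\mathcal D$ and
$\dv(m^+g)\ge-(\dv(mg))^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is classical (compare~\cite{BB}), and we recall the argument. If
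$N$ is compact and has zero capacity, there are test functions
$0\le\varphi_j\le1$ that equal $1$ on $N$, have supports shrinking to $N$, and
tend to zero in $H^1$. Hence $(\dv\Phi)(N)=0$, and inner regularity gives the
first claim. The formula follows by mollifying $\psi$ and using dominated
convergence.

For (ii), apply (i) to $\psi=\varphi H_\delta(w)$ with
$\varphi\in C_c^\infty(\R^d)$. Since $\nabla\psi=0$ a.e.~on $\{w=0\}$, the
right-hand side vanishes. Then let $\delta\to0$.

For (iii), let $\rho_\ell$ be a standard mollifier and $m_\ell:=m*\rho_\ell$.
The commutator lemma~\cite[Lemma~II.1]{DL} states that
\[
R_\ell:=\dv(m_\ell g)-(\dv(mg))*\rho_\ell\to0\qquad\text{in }L^1(\R^d).
\]
By the chain rule,
\[
\dv(m_\ell^+g)=\one_{\{m_\ell>0\}}\dv(m_\ell g)
\ge-(\dv(mg))^-*\rho_\ell-|R_\ell|.
\]
Letting $\ell\to0$ gives the inequality in the sense of distributions. A
compactly supported distribution bounded below by a finite measure is itself a
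finite measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We construct discrete solutions, estimate them, and pass to the limit in the
conservation law. These steps use only Assumption~\ref{as:reg}, which holds
throughout the section. The complementarity condition is treated last.

\subsection{Construction of Discrete Solutions}

Let $h=T/N$, $t_k=kh$, and $I_k=(t_{k-1},t_k]$. Let $E_k$, $f_k$, $G_k$ be the
time averages of $E$, $f$, $G$ over $I_k$. A \emph{discrete solution} is a
family $(u_k,\lambda_k)\in(u_0+V)\times L^\infty(\Omega)$, $1\le k\le N$, such
that the functions
\[
p_k:=\frac{u_k-u_{k-1}}h+E_k\in H^1(\Omega)
\]
satisfy
\begin{gather}
p_k\ge0,\qquad0\le\lambda_k\le1,\qquad(1-\lambda_k)p_k=0,\label{eq:d1}\\
\int\bigl(p_k\varphi+\lambda_kA\nabla u_k\cdot\nabla\varphi\bigr)
=\int G_k\varphi\qquad\text{for all }\varphi\in V.\label{eq:d2}
\end{gather}
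The next lemma solves one step, with a limiter that lies above a given
subsolution.

\begin{lemma}\label{lem:step}
Let $u_{k-1}\in u_0+V$ and $g:=A\nabla(u_{k-1}-hE_k)$. Let
$\underline\lambda\colon\Omega\to[0,1]$ be measurable and satisfy
\begin{equation}\label{eq:sub}
\int\underline\lambda\,g\cdot\nabla\varphi\le\int G_k\varphi
\qquad\text{for all }\varphi\in V\text{ with }\varphi\ge0.
\end{equation}
Then \eqref{eq:d1}--\eqref{eq:d2} has a solution with
$\lambda_k\ge\underline\lambda$.
\end{lemma}

\begin{proof}
For $\eps>0$, put
$\Lambda_\eps(p):=\underline\lambda+(1-\underline\lambda)H_\eps(p)$. We look for
$p\in E_k+V$ such that
\begin{equation}\label{eq:pen}
\int\Bigl(p\varphi+\bigl(hA\nabla p+\Lambda_\eps(p)g\bigr)\cdot\nabla\varphi\Bigr)
=\int G_k\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
Replace $\Lambda_\eps(p)$ by $\Lambda_\eps(r)$ with $r\in L^2(\Omega)$. The
resulting linear problem has a unique solution. It is bounded in $H^1$
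independently of $r$ and $\eps$, and it depends continuously on $r$. Schauder's
theorem in $L^2(\Omega)$ gives a solution $p_\eps$ of~\eqref{eq:pen}.

Since $E_k\ge0$, we have $p_\eps^-\in V$. Moreover,
$\Lambda_\eps(p_\eps)=\underline\lambda$ on $\{p_\eps<0\}$. Testing with
$p_\eps^-$ and using~\eqref{eq:sub}, we get
\[
\int\bigl((p_\eps^-)^2+hA\nabla p_\eps^-\cdot\nabla p_\eps^-\bigr)
=\int\underline\lambda\,g\cdot\nabla p_\eps^--\int G_kp_\eps^-\le0.
\]
Thus $p_\eps\ge0$, and $0\le(1-\Lambda_\eps(p_\eps))p_\eps\le\eps$.

Along a subsequence, $p_\eps\to p_k$ weakly in $H^1$ and strongly in $L^2$, and
$\Lambda_\eps(p_\eps)$ converges weakly-$*$ to some $\lambda_k$ with
$\underline\lambda\le\lambda_k\le1$. Then~\eqref{eq:d1} holds. Define
$u_k:=u_{k-1}+h(p_k-E_k)$. Since $\nabla p_k=0$ a.e.~on $\{\lambda_k<1\}$, we
have $\lambda_kA\nabla u_k=hA\nabla p_k+\lambda_kg$. The limit
of~\eqref{eq:pen} is therefore~\eqref{eq:d2}.
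\end{proof}

\begin{proposition}\label{prop:discrete}
For every $N$, a discrete solution exists. Under Assumption~\ref{as:unif}, it
can be chosen so that
\begin{equation}\label{eq:mono}
k\mapsto e^{\omega_k}\lambda_k\ \text{ is nondecreasing a.e.~in }\Omega,
\qquad\text{where }\omega_k:=\omega(t_{k-1})+\omega(t_k).
\end{equation}
\end{proposition}

\begin{proof}
Since $G_k\ge0$, the choice $\underline\lambda=0$ always
satisfies~\eqref{eq:sub}. This proves the first statement.

Under Assumption~\ref{as:unif}, use $\underline\lambda=0$ for $k=1$. For
$k\ge2$, let
\[
\theta_k:=e^{\omega_{k-1}-\omega_k}=e^{\omega(t_{k-2})-\omega(t_k)}\le1.
\]
Then $G_k\ge\theta_kG_{k-1}$. Also $g=A\nabla u_{k-1}$, because $\nabla E_k=0$.
By~\eqref{eq:d2} at step $k-1$, every nonnegative $\varphi\in V$ satisfies
\[
\int\theta_k\lambda_{k-1}\,g\cdot\nabla\varphi
=\theta_k\int(G_{k-1}-p_{k-1})\varphi\le\int G_k\varphi.
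\]
Hence Lemma~\ref{lem:step} applies with
$\underline\lambda=\theta_k\lambda_{k-1}$, which gives~\eqref{eq:mono}.
\end{proof}

\subsection{Uniform Estimates}

\begin{proposition}[Energy Estimate]\label{prop:energy}
Every discrete solution satisfies
\[
\max_k\|u_k\|_{H^1(\Omega)}^2+\sum_{k=1}^Nh\|p_k\|_{L^2(\Omega)}^2\le C.
\]
\end{proposition}

\begin{proof}
Test~\eqref{eq:d2} with $w_k:=u_k-u_{k-1}\in V$. On $\{\lambda_k<1\}$ we have
$p_k=0$, so $\nabla w_k=-h\nabla E_k$ a.e.~there. Thus
\[
\frac1h\int w_k^2+\int A\nabla u_k\cdot\nabla w_k
=\int f_kw_k-h\int(1-\lambda_k)A\nabla u_k\cdot\nabla E_k.
\]
By Young's inequality and the symmetry of $A$,
\[
\frac1h\int w_k^2+\int A\nabla u_k\cdot\nabla u_k
-\int A\nabla u_{k-1}\cdot\nabla u_{k-1}
\le Ch\bigl(1+\|\nabla u_k\|_{L^2}\bigr).
\]
Summing, we find that $M:=\max_k\|\nabla u_k\|_{L^2}$ satisfies
$M^2\le C(1+M)$. This bounds $M$ and $\sum_kh^{-1}\|w_k\|_{L^2}^2$, and the
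claim follows.
\end{proof}

The discrete version of~\eqref{eq:v} is
\[
v_k:=h\sum_{j=1}^kp_j=u_k-u_0+\int_0^{t_k}E\,dt,\qquad v_0=0.
\]
The next estimate says that $-\dv(A\nabla u_n)\le C$ on $\{v_n>0\}$. To prove
it, we split the test function according to the last step at which $p_k$ was
positive.

\begin{proposition}[One-Sided Estimate]\label{prop:onesided}
Let $1\le n\le N$ and $\eta>0$. Let $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$
be nonnegative, have compact support in $\Omega$, and vanish a.e.~on
$\{v_n\le\eta\}$. Then
\[
\int A\nabla u_n\cdot\nabla\varphi\le C_0\int\varphi,
\qquad\text{where }C_0:=\|G\|_{L^\infty}+T\|\dv(A\nabla E)\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
Put $s_k:=v_n-v_k$, so that $v_n=s_0\ge s_1\ge\dots\ge s_n=0$. For $0<\eps<\eta$
and $1\le k\le n$, let
\[
\chi_k:=H_\eps(s_{k-1})-H_\eps(s_k)\in[0,1].
\]
Then $\varphi\sum_k\chi_k=\varphi H_\eps(v_n)=\varphi$. The function
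$\varphi\chi_k\in V$ vanishes on $\{p_k=0\}$, so its gradient vanishes a.e.~on
$\{\lambda_k<1\}$. Therefore, \eqref{eq:d2} gives
\[
\int A\nabla u_k\cdot\nabla(\varphi\chi_k)=\int(G_k-p_k)\varphi\chi_k
\le\|G\|_{L^\infty}\int\varphi\chi_k.
\]
We substitute $u_k=u_n-s_k+\int_{t_k}^{t_n}E\,dt$, integrate the term containing
$E$ by parts, and sum over $k$. The result is
\begin{equation}\label{eq:split}
\int A\nabla u_n\cdot\nabla\varphi\le C_0\int\varphi
+\sum_{k=1}^n\int\chi_kA\nabla s_k\cdot\nabla\varphi
+\int\varphi\sum_{k=1}^nA\nabla s_k\cdot\nabla\chi_k.
\end{equation}

Let $a_k:=\eps^{-1}\one_{\{s_k<\eps\}}$ and $q_k:=A\nabla s_k\cdot\nabla s_k$.
Then $\nabla H_\eps(s_k)=a_k\nabla s_k$ and $a_{k-1}\le a_k$. Hence
\begin{align*}
A\nabla s_k\cdot\nabla\chi_k
&=a_{k-1}A\nabla s_k\cdot\nabla s_{k-1}-a_kq_k\\
&\le\tfrac12a_{k-1}(q_{k-1}+q_k)-a_kq_k
\le\tfrac12(a_{k-1}q_{k-1}-a_kq_k).
\end{align*}
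The sum over $k$ is at most $\frac12a_0q_0$, and $\varphi a_0=0$ because
$\eps<\eta$. So the last term in~\eqref{eq:split} is nonpositive.

As $\eps\to0$, $\chi_k$ tends pointwise to the indicator function of
$\{s_k=0<s_{k-1}\}$, and $\nabla s_k=0$ a.e.~on this set. By dominated
convergence, the middle term in~\eqref{eq:split} tends to zero.
\end{proof}

\subsection{Passage to the Limit}

Let $u^h$, $v^h$, $\lambda^h$, $p^h$, $G^h$ be the functions on $Q$ that equal
$u_k$, $v_k$, $\lambda_k$, $p_k$, $G_k$ for $t\in I_k$.

\begin{proposition}\label{prop:limit}
Every sequence of discrete solutions with $h\to0$ has a subsequence along which
\[
\lambda^h\overset*\rightharpoonup\lambda\ \text{ in }L^\infty(Q),\qquad
p^h\rightharpoonup p:=u_t+E\ \text{ in }L^2(Q),
\]
and the three convergences in Theorem~\ref{thm:exist} hold. The limit
$(u,\lambda)$ has the regularity required in Definition~\ref{def:weak} and
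satisfies conditions (1)--(3) there.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:energy}, the piecewise affine interpolants of $(u_k)$
are bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. They differ from $u^h$ by
at most $C\sqrt h$ in $L^\infty(0,T;L^2)$. The Arzel\`a--Ascoli theorem gives a
subsequence along which $u^h(t)\to u(t)$ in $L^2(\Omega)$, uniformly in $t$, and
weakly in $H^1(\Omega)$ for each $t$. We may also assume the weak convergences
of $\lambda^h$ and $p^h$. Conditions (1) and (3) follow. Condition (2) requires
strong convergence of the gradients.

\medskip\noindent\textbf{Step 1: A truncated estimate.}
Fix $t\in(0,T]$, and let $y_h:=v^h(t)$ and $y:=v(t)$, with $v$ as
in~\eqref{eq:v}. These functions are nonnegative, and $y_h\rightharpoonup y$ in
$H^1$. By Assumption~\ref{as:reg}, $b_h:=u^h(t)-y_h$ converges strongly in $H^1$
to $b:=u(t)-y$.

Fix $0\le\zeta\in C_c^\infty(\Omega)$ and $\delta>0$. Set
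\[
\psi:=(y-\delta)^+,\qquad S(s):=\min(s^+,2\delta),\qquad r_h:=S(y_h-\psi).
\]
Proposition~\ref{prop:onesided} applies to $\zeta S(y_h-\max(\psi,\eta))$. As
$\eta\to0$, this function converges to $\zeta r_h$ weakly in $H^1$. Since
$0\le r_h\le2\delta$, we obtain
\[
\int\zeta A\nabla u^h(t)\cdot\nabla r_h\le C_\zeta\delta.
\]
Now $\nabla u^h(t)=\nabla(y_h-\psi)+\nabla(\psi+b_h)$, and
$A\nabla(y_h-\psi)\cdot\nabla r_h=A\nabla r_h\cdot\nabla r_h$. Moreover,
$r_h\rightharpoonup S(y-\psi)=\min(y,\delta)$ in $H^1$. Consequently,
\begin{equation}\label{eq:trunc}
\limsup_{h\to0}\int\zeta|\nabla r_h|^2
\le C_\zeta\bigl(\delta+\|\nabla\min(y,\delta)\|_{L^2}\bigr).
\end{equation}
The right-hand side tends to zero with $\delta$, because $\nabla y=0$ a.e.~on
$\{y=0\}$.

\medskip\noindent\textbf{Step 2: Convergence of the gradients.}
On $\{|y_h-y|<\delta\}$ we have $0\le y_h-\psi<2\delta$. Hence
\[
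\nabla(y_h-y)=\nabla r_h-\nabla\min(y,\delta)\qquad\text{a.e.~on this set.}
\]
The measure of its complement tends to zero, and $\nabla(y_h-y)$ is bounded in
$L^2$. Letting $h\to0$ and then $\delta\to0$, we deduce from~\eqref{eq:trunc}
that $\int\zeta|\nabla(y_h-y)|\to0$.

Since $\zeta$ is arbitrary and the gradients are bounded in $L^2(\Omega)$, we
have $\nabla u^h(t)\to\nabla u(t)$ in $L^q(\Omega)$ for $q<2$ and every $t$. By
dominated convergence, the same holds in $L^q(Q)$. Therefore
$\lambda^hA\nabla u^h\rightharpoonup\lambda A\nabla u$ in $L^2(Q)$. Passing to
the limit in~\eqref{eq:d2} gives condition (2).
\end{proof}

\subsection{The Complementarity Condition}

It remains to prove that $(1-\lambda)p=0$.

\begin{proof}[Proof of Theorem~\ref{thm:exist} under Assumption~\ref{as:unif}]
Let $\omega^h:=\omega_k$ on $I_k$. This function is nondecreasing, and it tends
to $2\omega$ at every continuity point of $\omega$. By~\eqref{eq:mono},
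$e^{2\omega}\lambda$ is nondecreasing in time.

Let $0<a<b<T$, with $a$ a continuity point of $\omega$. For $a<s<b<t$,
\eqref{eq:mono} and~\eqref{eq:d1} give
\[
\lambda^h(t)p^h(s)\ge e^{\omega^h(s)-\omega^h(t)}\lambda^h(s)p^h(s)
\ge e^{\omega^h(a)-\omega^h(t)}p^h(s).
\]
We integrate over $s\in(a,b)$. By the convergence of the affine interpolants,
$\int_a^bp^h\,ds\to v(b)-v(a)$ strongly in $L^2(\Omega)$. We may thus pass to
the limit and obtain
\begin{equation}\label{eq:ab}
\bigl(\lambda(t,x)-e^{2\omega(a)-2\omega(t)}\bigr)\bigl(v(b,x)-v(a,x)\bigr)\ge0
\qquad\text{a.e.~in }(b,T)\times\Omega.
\end{equation}

Restrict $a$ and $b$ to a countable dense set of continuity points of $\omega$.
For a.e.~$(t,x)$, the following hold: \eqref{eq:ab} is true for all such
$a<b<t$; the function $v(\cdot,x)$ is continuous and has derivative $p(t,x)$ at
$t$; and $\omega$ is continuous at $t$. Suppose that $p(t,x)>0$. For each $a<t$
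close to $t$, we have $v(t,x)>v(a,x)$, and so $v(b,x)>v(a,x)$ for some
$b\in(a,t)$ in the countable set. Hence
$\lambda(t,x)\ge e^{2\omega(a)-2\omega(t)}$. Letting $a\uparrow t$ gives
$\lambda(t,x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist} under Assumption~\ref{as:1d}]
Let $\xi^h:=Au^h_x$, $J^h:=\lambda^h\xi^h$, $\xi:=Au_x$, and $J:=\lambda\xi$.
By~\eqref{eq:d2}, the functions $J^h$ are bounded in $L^2(0,T;H^1_0(\Omega))$,
and
\[
J^h_x=p^h-G^h,\qquad J_x=p-G.
\]
Let $B(s):=\log\cosh s$ and $\beta:=B'=\tanh$. Since $J^h=\xi^h$ on
$\{p^h>0\}$,
\[
B(J^h)_x=\beta(\xi^h)p^h-\beta(J^h)G^h.
\]
By Proposition~\ref{prop:limit}, $\beta(\xi^h)\to\beta(\xi)$ strongly in
$L^2(Q)$. Also $G^h\to G$ in $L^2(Q)$. Let $\bar B$ and $\bar\beta$ be weak
limits of $B(J^h)$ and $\beta(J^h)$ along a further subsequence. The function
$Y:=\bar B-B(J)$ lies in $L^2(0,T;H^1_0(\Omega))$ and satisfies
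\begin{equation}\label{eq:Y}
Y_x=\bigl(\beta(\xi)-\beta(J)\bigr)p-\bigl(\bar\beta-\beta(J)\bigr)G.
\end{equation}

The functions $2B\pm\beta$ are convex, so weak lower semicontinuity gives
$|\bar\beta-\beta(J)|\le2Y$. Furthermore, $0\le B(J^h)\le\lambda^h|\xi^h|$, and
the right-hand side converges weakly to $\lambda|\xi|=|J|$. Hence
$0\le Y\le|J|$. For a.e.~$t$, this holds at every point of $\bar\Omega$, because
$Y(t,\cdot)$ and $J(t,\cdot)$ are continuous.

Fix such a $t$, and let $c:=2\|G\|_{L^\infty}$. Consider a component of
$\{J(t,\cdot)>0\}$. There $\xi\ge J$, so~\eqref{eq:Y} shows that $e^{cx}Y$ is
nondecreasing. This function is nonnegative and vanishes at the right endpoint,
so $Y=0$ on the component. On a component of $\{J(t,\cdot)<0\}$, the function
$e^{-cx}Y$ is nonincreasing and vanishes at the left endpoint, so again $Y=0$.

Thus $Y=0$ a.e.~in $Q$, and~\eqref{eq:Y} reduces to
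$(\beta(\xi)-\beta(J))p=0$. Since $\beta$ is injective, $(1-\lambda)p\,\xi=0$.
Finally, we redefine $\lambda:=1$ on $\{\xi=0\}$. This leaves the flux unchanged
and gives $(1-\lambda)p=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wild}}\label{sec:wild}

Assumption~\ref{as:cont} holds throughout this section. To a function $u$ and a
flux $J$ with $u_t=\dv J$, we associate the \emph{state}
$z=(u_t+E,\nabla u,J)\in\R\times\R^d\times\R^d$. Define the closed set
\[
K:=\{(\sigma,\xi,\xi):\sigma\ge0\}\cup\{(0,\xi,\mu\xi):0\le\mu\le1\}.
\]
If $z\in K$ a.e., put $\lambda:=J\cdot\nabla u/|\nabla u|^2$ where
$\nabla u\ne0$, and $\lambda:=1$ elsewhere. Then $J=\lambda\nabla u$, and
conditions (3) and (4) of Definition~\ref{def:weak} hold. Our task is therefore
to find states with values in $K$. We obtain them from fine moving staircases,
whose steep parts erode at the maximal rate.

\subsection{Relaxed States}

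Call $z^+=(\sigma^+,\xi^+,\xi^+)$ and $z^-=(0,\xi^-,\mu\xi^-)$ a
\emph{compatible pair} if
\[
\sigma^+>0,\qquad0<\mu<1,\qquad\xi^+\ne\xi^-,\qquad
(\xi^+-\xi^-)\cdot(\xi^+-\mu\xi^-)=0.
\]
Here $\pm$ are labels. Both points lie in $K$. Let $U_M$ be the union of the
open segments joining compatible pairs with $|z^\pm|<M$.

\begin{lemma}\label{lem:states}
The following statements hold.
\begin{enumerate}
\item[(i)] Given $z=(\sigma,\xi,J)$ and $\kappa>1$, put $r:=\xi-J$ and
$m:=\kappa r-\xi$. Suppose that $\sigma>0$ and $J\cdot m>0$. Then
$s:=|m|^2/(r\cdot m)$ lies in $(0,\kappa-1)$, and the formulas
\begin{equation}\label{eq:pair}
\theta=\frac s{1+s},\quad\mu=1-\frac{1+s}\kappa,\quad\xi^-=\kappa r,\quad
\xi^+=\xi-\frac ms,\quad\sigma^+=\frac\sigma\theta
\end{equation}
define a compatible pair with $z=\theta z^++(1-\theta)z^-$.
\item[(ii)] The set $U_M$ is bounded and open.
\item[(iii)] For each $z\in U_M$, there is $\hat z=(a,D,B)$ such that $D\ne0$,
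$B\cdot D=0$, $|\hat z|\ge\frac12\dist(z,K)$, and
$[z-\hat z,z+\hat z]\subset U_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $m=(\kappa-1)r-J$, and hence
\begin{equation}\label{eq:rm}
(\kappa-1)\,r\cdot m=|m|^2+J\cdot m.
\end{equation}
This gives $0<s<\kappa-1$, so that $\theta,\mu\in(0,1)$. Since $\xi^-=\xi+m$ and
$\theta/s=1-\theta$, we have $\theta\xi^++(1-\theta)\xi^-=\xi$. Since
$(1-\theta)(1-\mu)\kappa=1$, we have
$\theta\xi^++(1-\theta)\mu\xi^-=\xi-r=J$. Finally,
\[
\xi^+-\xi^-=-\frac{1+s}s\,m\ne0,\qquad
\xi^+-\mu\xi^-=(1+s)\Bigl(r-\frac ms\Bigr).
\]
These two vectors are orthogonal by the definition of $s$.

(ii) Let $z=\theta z^++(1-\theta)z^-\in U_M$, and take
$\kappa:=1/((1-\theta)(1-\mu))$. Then $\kappa r=\xi^-$ and
$m=\theta(\xi^--\xi^+)\ne0$. The orthogonality condition becomes
$r\cdot m=(1-\theta)|m|^2/\theta$. Thus $s=\theta/(1-\theta)$ and
$1+s=\kappa(1-\mu)<\kappa$. By~\eqref{eq:rm}, $J\cdot m>0$. So (i) applies
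to $z$, and~\eqref{eq:pair} returns the given pair. For this fixed $\kappa$, the
hypotheses of (i) are open conditions, and~\eqref{eq:pair} is continuous in $z$.
Hence a neighborhood of $z$ lies in $U_M$. Boundedness is clear.

(iii) Take $\hat z:=\frac12\min(\theta,1-\theta)(z^+-z^-)$, and note that
$\dist(z,K)\le\min(\theta,1-\theta)|z^+-z^-|$.
\end{proof}

\subsection{Construction of a Subsolution}

Let $O$ be the open set of points $(t,x)\in Q$ with $E(t,x)>0$ and
$\nabla u_0(x)\ne0$.

\begin{lemma}\label{lem:subsol}
For $0<\delta\le1/10$, there are $\bar u\in C^1(\bar Q)$,
$\bar J\in C^2(\bar Q;\R^d)$, and $M>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\bar u_t=\dv\bar J$, $\bar u(0)=u_0$, and
$|\bar u-u_0|\le\delta T$.
\item[(ii)] $\bar u-u_0$ and $\bar J$ vanish on $[0,T]\times\partial\Omega$.
\item[(iii)] The state $\bar z$ of $(\bar u,\bar J)$ takes values in $U_M$ on
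$O$, and in $K$ on $Q\setminus O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $O$ by countably many open balls $\mathcal B_i$, with closures in $O$, on
each of which some unit vector $e_i$ satisfies
$e_i\cdot\nabla u_0\ge\frac12|\nabla u_0|$. Let $\chi_i$ be smooth, positive on
$\mathcal B_i$, and zero elsewhere. For constants $c_i>0$, set
\[
\bar J:=\sum_ic_i\chi_ie_i,\qquad\bar u:=u_0+\int_0^t\dv\bar J\,ds.
\]
Both $E$ and $|\nabla u_0|$ have positive infima on $\mathcal B_i$. The $i$-th
term of $\bar u-u_0$ vanishes, together with its gradient, outside the spatial
projection of $\mathcal B_i$. We may therefore choose the $c_i$ so small that
the series converges in $C^2$ and, everywhere in $Q$,
\begin{equation}\label{eq:small}
|\bar J|\le\delta|\nabla u_0|,\qquad
|\nabla\bar u-\nabla u_0|\le\delta|\nabla u_0|,\qquad
|\dv\bar J|\le\delta\min(E,1).
\end{equation}
Properties (i) and (ii) follow.

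Outside $O$, we have $\bar J=0$ and $\dv\bar J=0$. At such a point, either $E=0$
and $\bar z=(0,\nabla\bar u,0)$, or $\nabla u_0=0$ and $\bar z=(E,0,0)$. In both
cases $\bar z\in K$.

On $O$, let $\gamma:=|\nabla u_0|$. We have $\bar u_t+E>0$, $\bar J\ne0$, and
$\bar J\cdot\nabla u_0\ge\frac12|\bar J|\gamma$. We apply
Lemma~\ref{lem:states}(i) with $\kappa=2$. By~\eqref{eq:small},
\[
|r-\nabla u_0|\le\gamma/5,\qquad|m-\nabla u_0|\le3\gamma/10.
\]
Thus $\bar J\cdot m\ge|\bar J|\gamma/5>0$, and $s\ge|m|/|r|>1/2$.
By~\eqref{eq:pair}, $|z^\pm|\le C(E+\gamma)$. This gives (iii) for a large $M$.
\end{proof}

\subsection{Oscillations and the Baire Argument}

Let $X_0$ be the set of states of pairs $(\bar u+\phi,\bar J+\Phi)$ such that
$\phi$ and $\Phi$ are smooth and compactly supported in $O$, $\phi_t=\dv\Phi$,
and the state takes values in $U_M$ on $O$. Then $\bar z\in X_0$, and $X_0$ is
bounded in $L^\infty(Q)$.

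\begin{lemma}\label{lem:osc}
For each $z\in X_0$, there are $z_j\in X_0$ with $z_j\rightharpoonup z$ in
$L^2(Q)$ and
\[
\liminf_{j\to\infty}\|z_j-z\|_{L^2(Q)}^2\ge\frac1{72}\int_Q\dist(z,K)^2\,dxdt.
\]
\end{lemma}

\begin{proof}
Fix a point of $O$, and let $\hat z=(a,D,B)$ be given by
Lemma~\ref{lem:states}(iii) for the value of $z$ at that point. On every
sufficiently small ball $\mathcal B\subset O$ centered there, the segments
$[z-\hat z,z+\hat z]$ lie in a compact subset of $U_M$, and
$\dist(z,K)\le3|\hat z|$. Choose $\chi\in C_c^\infty(\mathcal B)$ with
$0\le\chi\le1$ and $\int_{\mathcal B}\chi^2\ge|\mathcal B|/2$. Put $n:=D/|D|$
and $\Theta:=n\cdot x+at/|D|$, and define
\[
W_j:=-j^{-2}|D|\,\chi\sin(j\Theta)\,n,\qquad
\Psi_j:=-j^{-1}\chi\cos(j\Theta)\,(B\otimes n-n\otimes B).
\]
Let $\phi_j:=\dv W_j$ and $\Phi_j:=\partial_tW_j+\dv\Psi_j$, where the last
divergence is taken row by row. Since $\Psi_j$ is antisymmetric,
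$\partial_t\phi_j=\dv\Phi_j$. Since $B\cdot n=0$,
\[
(\partial_t\phi_j,\nabla\phi_j,\Phi_j)=\chi\sin(j\Theta)\,\hat z+O(1/j)
\qquad\text{uniformly.}
\]
For large $j$, adding this perturbation to $z$ gives an element of $X_0$. The
perturbation tends weakly to zero, and its squared $L^2$ norm tends to
\[
\frac{|\hat z|^2}2\int_{\mathcal B}\chi^2\ge\frac{|\hat z|^2|\mathcal B|}4
\ge\frac1{36}\int_{\mathcal B}\dist(z,K)^2.
\]
By Vitali's covering theorem, finitely many disjoint balls of this kind carry at
least half of $\int_O\dist(z,K)^2$. We add the corresponding perturbations.
Since $z\in K$ outside $O$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $X$ be the weak closure of $X_0$ in $L^2(Q)$. It is compact and metrizable
in the weak topology. The functions $u-\bar u$ associated with $X_0$, extended
by zero, are uniformly Lipschitz. Hence every $z\in X$ is the state of a pair
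$(u,J)$ with $u$ Lipschitz, and the map $z\mapsto u$ is continuous from $X$ to
$C(\bar Q)$. By Lemma~\ref{lem:subsol}, such a pair satisfies $u(0)=u_0$,
$u(t)-u_0\in H^1_0(\Omega)$, and
\[
\int(u_t\varphi+J\cdot\nabla\varphi)=0
\qquad\text{for a.e.~$t$ and all }\varphi\in H^1(\Omega).
\]
So each $z\in X$ with values in $K$ gives a weak solution, whatever $\Gamma$ is.

The $L^2$ norm is lower semicontinuous on $X$. By Baire's theorem, its points of
continuity are dense. At such a point $z$, weak convergence in $X$ implies
strong convergence. Take $z_i\in X_0$ converging to $z$. By
Lemma~\ref{lem:osc} and a diagonal argument, there are $z_i'\in X_0$, also
converging to $z$, such that
\[
\|z_i'-z_i\|_{L^2}^2\ge\frac1{72}\int_Q\dist(z_i,K)^2-\frac1i.
\]
Both sequences converge strongly, so $\dist(z,K)=0$ a.e. Therefore, the states
of weak solutions are dense in $X$.

Now suppose that $E\nabla u_0\not\equiv0$, so that $O\ne\emptyset$. Choose
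$\delta$ with $\delta T<\eta$, and $W\in C_c^\infty(O;\R^d)$ with
$\dv W\not\equiv0$. For small $\eps$, the state of
$(\bar u+\eps\dv W,\bar J+\eps W_t)$ belongs to $X_0$, and
$\|\bar u+\eps\dv W-u_0\|_{L^\infty}<\eta$. Each of these infinitely many
surfaces is a uniform limit of weak solutions. Since finite sets are closed,
infinitely many weak solutions satisfy $\|u-u_0\|_{L^\infty}<\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

At each fixed time, a monotone solution solves a stationary problem of dam type.
We first prove a comparison inequality for that problem and then integrate it in
time.

\subsection{A Stationary Inequality}

\begin{lemma}\label{lem:kato}
Let $g\in W^{1,1}(\Omega;\R^d)\cap L^2(\Omega;\R^d)$. For $i=1,2$, let
$F_i\in L^2(\Omega)$, $0\le v_i\in H^1(\Omega)$, and $0\le\lambda_i\le1$ satisfy
$(1-\lambda_i)v_i=0$ and
\begin{equation}\label{eq:dam}
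\int(A\nabla v_i+\lambda_ig)\cdot\nabla\varphi=\int F_i\varphi
\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Then
\[
\int_{\{v_1>v_2\}}(F_2-F_1)\le\int_{\{v_1=v_2=0\}}(F_1-F_2)^+.
\]
If, moreover, $v_1=v_2$ and $F_1=F_2$, then
$\int(\lambda_1-\lambda_2)^+g\cdot\nabla\varphi=0$ for all
$\varphi\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Extend $v_i$ to nonnegative functions in $H^1(\R^d)$, and $g$ to a field in
$W^{1,1}(\R^d;\R^d)$. Let $y:=v_1-v_2$ and $Z:=\{v_1=v_2=0\}$. Let
$m:=\lambda_1-\lambda_2$ and $r:=F_2-F_1$, both extended by zero. Define the
following distributions on $\R^d$:
\[
\alpha:=\dv(\one_\Omega A\nabla y),\qquad\beta:=\dv(mg),\qquad
\beta^*:=\dv(m^+g).
\]
By~\eqref{eq:dam}, $\alpha+\beta=r\,dx$.

\medskip\noindent\textbf{Step 1: The distributions are measures.}
Test~\eqref{eq:dam} with $\varphi H_\delta(v_i)$, where
$0\le\varphi\in C_c^\infty(\R^d)$. The gradient of this function vanishes
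a.e.~on $\{\lambda_i<1\}$, so we may replace $\lambda_i$ by $1$. We integrate
the term containing $g$ by parts, drop the nonnegative term containing
$H_\delta'$, and let $\delta\to0$. This gives
\[
\int A\nabla v_i\cdot\nabla\varphi
\le\int(|F_i|+|\dv g|)\varphi
+\int_{\partial\Omega}|g\cdot n|\,\varphi\,d\mathcal H^{d-1}.
\]
Thus $\dv(\one_\Omega A\nabla v_i)$ is bounded below by a finite measure, and so
it is a finite measure. The same is then true of $\alpha$ and $\beta$. By
Lemma~\ref{lem:div}(iii), $\beta^*$ is a finite measure with
$\beta^*\ge-\beta^-$.

\medskip\noindent\textbf{Step 2: The diffusion term.}
For $\varphi\in C_c^\infty(\R^d)$ with $0\le\varphi\le1$, let
\[
\psi:=(1-\varphi)H_\delta(y)+\varphi H_\delta(y+\delta).
\]
By Lemma~\ref{lem:div}(i) and the monotonicity of $H_\delta$,
\[
\int_{\R^d}\psi\,d\alpha
\le-\int\bigl(H_\delta(y+\delta)-H_\delta(y)\bigr)A\nabla y\cdot\nabla\varphi.
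\]
As $\delta\to0$, the factor in parentheses tends to $\one_{\{y=0\}}$, so the
right-hand side tends to zero. Also,
$\psi\to\one_{\{y>0\}}+\varphi\one_{\{y=0\}}$. Taking the supremum over
$\varphi$, we obtain $\alpha(\{y>0\})+\alpha^+(\{y=0\})\le0$. In particular,
\begin{equation}\label{eq:alpha}
\alpha(\{y>0\})\le-\alpha^+(Z).
\end{equation}

\medskip\noindent\textbf{Step 3: The transport term.}
We have $m\ge0$ a.e.~on $\{v_1>0\}$, and $m\le0$ a.e.~on $\{v_2>0\}$. By
Lemma~\ref{lem:div}(ii), $\beta^*=\beta$ on $\{v_1>0\}$ and $\beta^*=0$ on
$\{v_2>0\}$. The set $\{y>0\}$ is contained in $\{v_1>0\}$. Its complement is
the union of $Z$ and a subset of $\{v_2>0\}$. Since $\beta^*$ has total mass
zero,
\begin{equation}\label{eq:beta}
\beta(\{y>0\})=\beta^*(\{y>0\})=-\beta^*(Z)\le\beta^-(Z).
\end{equation}

Finally, $\beta^-=(\alpha-r\,dx)^+\le\alpha^++r^-dx$. Adding~\eqref{eq:alpha}
and~\eqref{eq:beta} gives $\int_{\{y>0\}}r\le\int_Zr^-$, which is the first
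claim. If $v_1=v_2$ and $F_1=F_2$, then $\beta=0$. Hence $\beta^*$ is a
nonnegative measure of mass zero, which proves the second claim.
\end{proof}

\subsection{Comparison of Monotone Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For a.e.~$(t,x)$ with $v_i(t,x)>0$, the derivative $\partial_tv_i(s,x)$ is
positive on a set of times $s<t$ of positive measure. Then $\lambda_i(s,x)=1$
for a.e.~such $s$, and monotonicity gives $\lambda_i(t,x)=1$. Therefore,
$(1-\lambda_i)v_i=0$.

Let $g:=A\nabla u_0$. Since $E_i$ does not depend on $x$, we have
$\nabla u_i=\nabla v_i+\nabla u_0$, and so
\begin{equation}\label{eq:flux}
\lambda_iA\nabla u_i=A\nabla v_i+\lambda_ig.
\end{equation}
For a.e.~$t$, the pair $(v_i(t),\lambda_i(t))$ thus solves~\eqref{eq:dam} with
$F_i=G_i-\partial_tv_i$. Moreover, $\partial_tv_1=\partial_tv_2$ a.e.~on
$\{v_1=v_2\}$. By Lemma~\ref{lem:kato},
\[
\frac d{dt}\int(v_1-v_2)^+
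\le\int_{\{v_1>v_2\}}(G_1-G_2)+\int_{\{v_1=v_2=0\}}(G_1-G_2)^+
\le\int(G_1-G_2)^+.
\]
Since $v_i(0)=0$, this proves~\eqref{eq:comparison}.

If the data coincide, then $v_1=v_2$, and hence $u_1=u_2$ and $F_1=F_2$. The
last statement of Lemma~\ref{lem:kato}, with $\varphi=u_0$, gives
\[
\int(\lambda_1-\lambda_2)^+A\nabla u_0\cdot\nabla u_0=0\qquad\text{for a.e.~}t.
\]
Exchanging the indices, we get $\lambda_1g=\lambda_2g$. By~\eqref{eq:flux}, the
two fluxes agree.
\end{proof}

\end{document}
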